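# Local limit theorems for subgraph counts in $W$-random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hladký, Pelekis and Šileikis found the limit distribution of clique counts in $\mathbb G(n,W)$ and asked for a local limit theorem. We prove one for every connected graph $H$, under a spanning-tree condition that holds in particular when $0<W<1$. For $H$-regular graphons, whose limit is generally non-Gaussian, we expand the point probabilities to all orders in $1/n$ and prove the optimal Berry–Esseen bound $O(1/n)$. For irregular graphons we determine the point probabilities asymptotically. Here the expected Gaussian formula can be false: it acquires periodic terms exactly when the rooted $H$-density has a lattice distribution. For cliques in block models, conditionally on the block sizes, the tree condition is also necessary.

## 1. Introduction

### 1.1 Setting and previous results

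Fix a graphon $W$ and a graph $H$ on $[r]$ with at least one edge. Let $U_i$ (the *types*) and $\omega_{ij}$ be independent and uniform on $[0,1]$. The graph $\mathbb G(n,W)$ contains $ij$ when $\omega_{ij}\le W(U_i,U_j)$. Let $X_n$ be its number of copies of $H$, and let $\mu_n=\mathbb EX_n$. Put
$$g(x)=\mathbb E[X_r\mid U_1=x]-\mu_r,\qquad g_2(x,y)=\mathbb E[X_r\mid U_1=x,U_2=y]-g(x)-g(y)-\mu_r .$$
Call $W$ *regular* if $g=0$ almost everywhere, and *irregular* otherwise.

Let $\kappa(x,y)$ be the expected number of copies of $H$ through the edge $12$ in $\mathbb G(r,W)+12$, given $U_1=x$ and $U_2=y$. Set
$$\sigma^2=\tfrac12\iint W(1-W)\kappa^2 .$$
Let $\lambda_j$ and $e_j$ be the eigenvalues and orthonormal eigenfunctions of the kernel $g_2$. Take an isonormal Gaussian process $\mathcal I$ on $L^2[0,1]$ and an independent standard normal $Z_0$, and define
$$L=\mathcal I(g),\qquad Q=\sigma Z_0+\tfrac12\sum_j\lambda_j\big(\mathcal I(e_j)^2-1\big).$$
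The known limit theorem is
$$Y_n:=\frac{X_n-\mu_n}{s_n}\xrightarrow{d}Y,\qquad (s_n,Y)=\begin{cases}\big(n^{r-1/2},\,L/(r-1)!\big)&W\text{ irregular},\\ \big(n^{r-1},\,Q/(r-2)!\big)&W\text{ regular}.\end{cases}\tag{1}$$
For cliques this is the main theorem of Hladký, Pelekis and Šileikis [HPŠ]. Bhattacharya, Chatterjee and Janson [BCJ] proved it for all $H$, using the theory of Janson and Nowicki [JN]. Joint limits are in [CDB]. By a theorem of Li and Liu [LL], a nondegenerate regular clique limit is Gaussian only when $W$ is constant.

The strongest refinements of (1) that I know are these.

* **Gaussian limits.** There are Berry–Esseen bounds [FMN, Zh] and Edgeworth expansions of distribution functions [ZX]. The local theorem of [FMN] concerns intervals rather than single values.
* **Non-Gaussian limits.** The invariance principle of [HAO] gives Kolmogorov bounds with a small exponent, namely $n^{-1/14}$ in degree two. The rate $1/n$ is known for ordinary degenerate $U$-statistics of degree two with enough nonzero eigenvalues [BG]. That setting has neither edge randomness nor higher-order terms.
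* **Point probabilities.** These are known for constant $W$. Following [GK, Be], Sah and Sawhney [SS] proved a local limit theorem for connected $H$ with error $n^{-1/2+\varepsilon}$. For cliques, Cohen Antonir, Hoshen and Zhukovskii [CHZ] obtained $n^{-1+\varepsilon}$, and they also treated sparse $\mathbb G(n,p)$.

Strengthening (1) to a local limit theorem is an open problem posed in [HPŠ, Section 5], where it is noted that some restriction on $W$ is necessary.

### 1.2 New results

Our first refinement of (1) has no hypotheses. Let $\gamma_n=n^{-1/2}$ in the irregular case and $\gamma_n=n^{-1}$ in the regular case. Write $|\varphi|_{k,b}=\max_{l\le k}\sup_x|\varphi^{(l)}(x)|(1+|x|)^{-b}$.

**Theorem 1.** For every $H$ and $W$ there are linear functionals $\nu_0,\nu_1,\dots$, with $\nu_0(\varphi)=\mathbb E\varphi(Y)$, having the following property. For all $J,b$ there are $k,C$ such that, for every smooth $\varphi$ with all norms $|\varphi|_{l,b}$ finite,
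$$\max_{j<J}|\nu_j(\varphi)|\le C|\varphi|_{k,b},\qquad \Big|\mathbb E\varphi(Y_n)-\sum_{j<J}\gamma_n^j\nu_j(\varphi)\Big|\le C\gamma_n^J|\varphi|_{k,b}.$$

For point probabilities we use the following condition.

> **(T)** There are a spanning tree $T$ of $H$ and a positive-measure set of $x\in[0,1]^r$ on which $W(x_i,x_j)>0$ for all edges of $H$, and $W(x_i,x_j)<1$ for all edges of $T$ and all non-edges of $H$.

It holds whenever $H$ is connected and $0<W<1$ almost everywhere. For cliques, it says that with positive probability $r$ types can form a clique whose non-deterministic edges connect all $r$ vertices. It implies $\sigma>0$.

We say that *the LLT holds* if $Y$ is not constant and $d_{TV}(X_n,\lfloor\mu_n+s_nY\rfloor)\to0$.

**Theorem 2 (regular case).** Let $W$ be regular with $\sigma>0$.

(a) We have $\sup_x|\mathbb P(Y_n\le x)-\mathbb P(Y\le x)|=O(1/n)$.

(b) If (T) holds, there are Schwartz functions $p_0,p_1,\dots$, with $p_0$ the density of $Y$, such that for all $J,A$ and all $z\in\mathbb Z$,
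$$\Big|s_n\mathbb P(X_n=z)-\sum_{j<J}n^{-j}p_j(x)\Big|\le \frac{C_{J,A}}{n^{J}(1+|x|)^{A}},\qquad x=\frac{z-\mu_n}{s_n}.$$
In particular, the LLT holds with total variation error $O(1/n)$.

The order $1/n$ cannot be improved in general. For $H=K_2$ the variable $Y_n$ lies on a lattice of spacing $1/n$, and for $W\equiv p\ne1/2$ the skewness of the binomial law gives $p_1\ne0$. Even for $\mathbb G(n,p)$ with fixed $p$, part (b) improves the errors in [SS] and [CHZ].

For the irregular case, put
$$b_n=\binom{n-1}{r-1},\qquad\chi(\tau)=\mathbb Ee^{i\tau g(U_1)},\qquad\Lambda=\{\tau:|\chi(\tau)|=1\}.$$
Thus $\Lambda=\{0\}$ if $g(U_1)$ is non-lattice, and $\Lambda$ is an infinite cyclic group otherwise. Define
$$\rho_\tau(x)=\frac1{2\pi}\int e^{-isx}\,\mathbb Ee^{isL+i(r-1)\tau Q}\,ds\qquad(\tau\in\Lambda).$$
Then $\rho_0$ is the Gaussian density of $L$.

**Theorem 3 (irregular case).** Let $W$ be irregular and assume (T). Uniformly in $z\in\mathbb Z$, with $y=(z-\mu_n)/b_n$,
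$$\sqrt n\,b_n\,\mathbb P(X_n=z)=\sum_{\tau\in\Lambda}\chi(\tau)^ne^{-i\tau y}\rho_\tau(y/\sqrt n)+o(1).$$
The series converges absolutely and uniformly. The LLT holds if and only if $g(U_1)$ is non-lattice.

So for connected $H$ the LLT fails in every irregular two-block model with probabilities in $(0,1)$. For example, if $H=K_2$ and $W(x,x')=u(x)+u(x')$ with $u$ two-valued, the series is the Gaussian density times the theta series $\sum_{\tau\in\Lambda}\chi(\tau)^ne^{-i\tau y-\sigma^2\tau^2/2}$. A similar oscillation was found for counts of arithmetic progressions in [SS].

Finally, we examine the necessity of (T). Let $m_n$ and $v_n^2$ be the conditional mean and variance of $X_n$ given the types $U$. Say that *the conditional LLT holds* if, in probability, $v_n\to\infty$ and
$$\sup_z\Big|v_n\mathbb P(X_n=z\mid U)-(2\pi)^{-1/2}e^{-(z-m_n)^2/(2v_n^2)}\Big|\to0 .$$

**Theorem 4.** Condition (T) implies the conditional LLT. Suppose further that $H=K_r$ and that $W$ is a step function with block probabilities $(P_{ij})$.

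(a) The conditional LLT holds if and only if (T) holds.

(b) Suppose that all $P_{ii}<1$, or that all $P_{ii}=1$. Then the LLT holds if and only if (T) holds and $g(U_1)$ is either constant or non-lattice.

We do not decide the LLT for non-step graphons violating (T), and we prove no Kolmogorov rate when $\sigma=0$.

**Methods.** Decoupling followed by a Taylor expansion is due to Berkowitz [Be] and was developed in [SS]. The new ingredient is Lemma 6, a leaf-by-leaf argument that needs randomness only along a tree. Section 4 adapts Götze's expansion scheme for symmetric functions [Gö].

Constants $c,C>0$ may depend on $H$, $W$ and fixed parameters, but not on $n$. We write $x^S=\prod_{i\in S}x_i$.

## 2. Decomposition and moments

For a vertex set $S$, let $\mathcal F_S$ be generated by the $U_i$ and $\omega_{ij}$ with $i,j\in S$. For an $r$-set $R$, let $X(R)$ count the copies of $H$ with vertex set $R$. For $S\subseteq R$ put
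$$f_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,\mathbb E[X(R)\mid\mathcal F_{S'}].$$
This variable is bounded and $\mathcal F_S$-measurable, and it does not depend on the choice of $R$. Conditioning on $\mathcal F_{S'}$ and then on $\mathcal F_{S''}$ is the same as conditioning on $\mathcal F_{S'\cap S''}$. Hence
$$\mathbb E[f_S\mid\mathcal F_{S'}]=0\quad\text{if }S\not\subseteq S'.\tag{2}$$
Möbius inversion gives
$$X_n-\mu_n=\sum_{k=1}^r\binom{n-k}{r-k}\sum_{|S|=k}f_S.\tag{3}$$

Let $x_e$ be the indicator of the edge $e=ij$, and let $W_e=W(U_i,U_j)$. Then $f_{\{i\}}=g(U_i)$ and $f_{\{i,j\}}=g_2(U_i,U_j)+\kappa(U_i,U_j)(x_e-W_e)$. It follows that
$$\Big(n^{-1/2}\sum_ig(U_i),\ n^{-1}\sum_{i<j}f_{\{i,j\}}\Big)\xrightarrow d(L,Q).\tag{4}$$
Indeed, the joint limit of the $g$ and $g_2$ sums is the classical theorem for $U$-statistics [DM]. Given the types, the remaining part is a sum of independent centred terms of size $O(1/n)$, and its variance tends to $\sigma^2$ in probability.

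**Lemma 5.** Fix an even integer $q\ge2$.

(a) A multilinear polynomial of degree at most $d$, with coefficients $a_S$, in independent centred $[-1,1]$-valued variables has $L^q$ norm at most $(q-1)^{d/2}(\sum a_S^2)^{1/2}$.

(b) For $1\le k\le r$ we have $\|\sum_{|S|=k}a_Sf_S\|_q\le C_q(\sum a_S^2)^{1/2}$.

*Proof.* (a) For uniform signs this is Bonami's inequality [OD, Chapter 9]. Every centred $[-1,1]$-valued variable is a conditional expectation of a uniform sign. Multilinearity and Jensen's inequality give the general case.

(b) Let $\zeta_i$ be independent, equal to $2$ with probability $1/3$ and to $-1$ otherwise. Then $\mathbb E\zeta_i=0$ and $\mathbb E\zeta_i^j\ge1$ for $j\ge2$. If some vertex lies in exactly one of $S_1,\dots,S_q$, then $\mathbb E\prod f_{S_l}=0$ by (2), and also $\mathbb E\prod\zeta^{S_l}=0$. Otherwise the first expectation is bounded and the second is at least $1$. So the $q$th moment is at most $C\,\mathbb E(\sum|a_S|\zeta^S)^q$. Apply (a) to the variables $\zeta_i/2$. ∎

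In particular, every moment of $Y_n$ is bounded in $n$.

## 3. Decay of the characteristic function

### 3.1 Multilinear forms along a tree

Let $T$ be a tree on $[k]$, $k\ge2$, in which each $i\ge2$ has a parent $i^-<i$. Let $V_1,\dots,V_k$ be disjoint sets of size $m$. Let $B_i$ be the set of pairs between $V_{i^-}$ and $V_i$, and let $B=\bigcup_{i\ge2}B_i$. For $v\in V_1\times\dots\times V_j$ put $T(v)=\{v_{i^-}v_i:2\le i\le j\}$.

Let $\xi_e$, $e\in B$, be independent and $\{0,\pm1\}$-valued, with $\mathbb P(\xi_e=1)=\mathbb P(\xi_e=-1)=w_e\le1/4$. Fix $\eta>0$, and call $v$ *fair* if $w_e\ge\eta$ for all $e\in T(v)$. Write $\langle a\rangle=\operatorname{dist}(a,2\pi\mathbb Z)$.

**Lemma 6.** Let $M=\sum_{v\in V_1\times\dots\times V_k}a(v)\xi^{T(v)}$ with real coefficients, and let $0<\lambda\le1$. Suppose that at least $\eta m^k$ fair tuples satisfy $\langle a(v)\rangle^2\ge\lambda$. If $|\Gamma|\le1$ and $\Gamma$ depends on at most $s$ of the $\xi_e$, then
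$$|\mathbb E\,\Gamma e^{iM}|\le C\exp\big(-c\min(m,\lambda m^k)\big),$$
where $c,C$ depend only on $k,\eta,s$.

*Proof.* We have
$$0\le\mathbb Ee^{ia\xi_e}=1-2w_e(1-\cos a)\le e^{-cw_e\langle a\rangle^2}.\tag{5}$$

First consider a linear form $S=\sum a_e\xi_e$ in which all $w_e\ge\eta$, and put $\beta=\min(1,\sum\langle a_e\rangle^2)$. We claim that for every real $b$,
$$\mathbb P\big(\langle b+S\rangle^2\ge c\beta\big)\ge c.\tag{6}$$
We may assume $|a_e|\le\pi$. Take an independent copy $S'$ and put $Z=1-\cos(S-S')$. By (5), $\mathbb EZ\ge c\beta$. Also $\mathbb EZ^2\le\min(4,\mathbb E(S-S')^4)\le C\beta^2$. By the Paley–Zygmund inequality, $\langle S-S'\rangle^2\ge c\beta$ with probability at least $c$. Now (6) follows from $\langle S-S'\rangle\le\langle b+S\rangle+\langle b+S'\rangle$.

Next we sum out the leaves. Put $a_k=a$ and
$$a_{j-1}(v)=\sum_{u\in V_j}a_j(v,u)\,\xi_{v_{j^-}u},\qquad \beta_j=\min(1,\lambda m^{k-j}).$$
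Thus $a_j$ depends only on the variables in $B_{j+1},\dots,B_k$. Call a $j$-tuple *active* if it is fair and $\langle a_j(v)\rangle^2\ge c_j\beta_j$. We show by downward induction that, for suitable constants $c_j>0$, there are at least $c_jm^j$ active $j$-tuples with probability $1-O(e^{-cm})$. For $j=k$ this is the hypothesis.

Let $j\ge3$, and condition on $B_{j+1},\dots,B_k$ so that there are at least $c_jm^j$ active $j$-tuples. At least $c_jm^{j-1}/2$ tuples $v$ of length $j-1$ have at least $c_jm/2$ active extensions. Each such $v$ is fair. Apply (6) to the terms of $a_{j-1}(v)$ coming from active extensions, conditioning on the other terms. Since $\min(1,m\beta_j)=\beta_{j-1}$, the tuple $v$ is active with probability at least $c$, provided $c_{j-1}$ is small.

So the expected number of active $(j-1)$-tuples is at least $cm^{j-1}$. Grouping the tuples by their coordinate $v_{j^-}$ writes this number as a sum of $m$ independent variables with values in $[0,m^{j-2}]$. Hoeffding's inequality completes the induction.

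Finally, $M=\sum a_2(v_1,v_2)\xi_{v_1v_2}$. Condition on all variables except those in $B_2$ on which $\Gamma$ does not depend. When there are at least $c_2m^2$ active pairs, (5) bounds the conditional expectation by $\exp(-c\beta_2(c_2m^2-s))$. Since $\beta_2\le1$ and $\beta_2m^2=\min(m^2,\lambda m^k)$, the lemma follows. ∎

We combine this with decoupling. Let $G$ be a real function of independent edge indicators $x_e$, and let $x'_e$ be independent copies. Let $\Delta_iG$ be $G$ minus its value with $x_e$ replaced by $x_e'$ for all $e\in B_i$. Cauchy–Schwarz gives $|\mathbb Ee^{iG}|^2\le\mathbb Ee^{i\Delta_iG}$. Iterating,
$$|\mathbb Ee^{iG}|^{2^{k-1}}\le\mathbb E\exp(i\Delta_2\cdots\Delta_kG).\tag{7}$$

### 3.2 Application to subgraph counts

**Proposition 7.** Suppose $\sigma>0$, and write $t=n^{r-1}|\theta|$. There is an event determined by the types, of probability $1-O(e^{-cn})$, on which $v_n\asymp n^{r-1}$ and
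$$\mathbb E[e^{i\theta(X_n-m_n)}\mid U]=e^{-\theta^2v_n^2/2}+O(tn^{-1/2})\qquad(t\le n^{1/4}).\tag{8}$$
On this event, for every $A$,
$$|\mathbb E[e^{i\theta X_n}\mid U]|\le C_A(1+t)^{-A}\tag{9}$$
for $t\le cn$, and for all $|\theta|\le\pi$ if (T) holds. Consequently (9) also holds, in the same ranges, for $|\mathbb Ee^{i\theta X_n}|$.

*Proof.* **Step 1: good types.** Under (T), let $k_*=r$ and label $H$ so that parents precede children in $T$. If we only know $\sigma>0$, let $k_*=2$, and label $H$ so that $12$ is an edge with
$$\int(1-W(x_1,x_2))\prod_{ij\in E(H)}W(x_i,x_j)\,dx>0.$$
In that case $T$ is the single edge $12$.

Take disjoint sets $A_1,\dots,A_r\subseteq[n]$ of size $N=\lfloor n/r\rfloor$. Call $v\in A_1\times\dots\times A_r$ *nice* if

* $W_{v_iv_j}\ge\eta$ for all edges $ij$ of $H$, and
* $W_{v_iv_j}\le1-\eta$ for all edges of $T$ and all non-edges of $H$ inside $[k_*]$.

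For small $\eta>0$, a tuple is nice with probability at least $2\eta$. By the bounded differences inequality, at least $\eta N^r$ tuples are nice with probability $1-O(e^{-cn})$. Fix such types. All expectations below are conditional on them.

With $y_e=x_e-W_e$, expand
$$X_n=\sum_Fc_Fy^F,\qquad c_F=\sum_{H'\supseteq F}\ \prod_{e\in H'\setminus F}W_e=O(n^{r-|V(F)|}).\tag{10}$$
Here $F$ ranges over edge sets, $V(F)$ is the set of vertices covered by $F$, and $H'$ ranges over the copies of $H$ in $K_n$.

**Step 2: small frequencies.** The nice tuples supply $cn^2$ pairs $e$ with $c_e\ge cn^{r-2}$ and $W_e\in[\eta,1-\eta]$. So the linear part of (10) has variance of order $n^{2r-2}$. The higher terms are orthogonal to it and have variance $O(n^{2r-3})$. Hence $v_n\asymp n^{r-1}$.

Discarding the higher terms changes the characteristic function by $O(tn^{-1/2})$. Replacing the linear part by a Gaussian of variance $v_n^2$ costs $O(\sum_e|\theta c_e|^3+t^2/n)=O((t^3+t^2)/n)$. This proves (8).

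Given $A\ge1$, put $\varepsilon=1/(2A+2)$. Then (8) gives (9) for $t\le n^\varepsilon$. Since $t\le\pi n^{r-1}$, it remains to show that for $t\ge n^\varepsilon$ the characteristic function is smaller than any fixed power of $1/n$.

**Step 3: choice of scale.** Choose $C_0\ge1$ so that, for each $k\le r$, any $k$ vertices lie in at most $C_0n^{r-k}$ copies of $H$. Let $k$ be the least element of $\{2,\dots,r-1\}$ with $|\theta|n^{r-k}\le1/C_0$, and let $k=r$ if there is none. If $t\le n/C_0$ then $k=2$. So $k\le k_*$ in both ranges under consideration.

Put $\alpha=|\theta|n^{r-k}\le\pi$. If $k=2$ then $\alpha\ge n^{\varepsilon-1}$. If $k\ge3$ then $\alpha\ge1/(C_0n)$. In both cases $\alpha^2n^k\ge cn^{2\varepsilon}$. Hence $m=\lceil(n^\varepsilon/\alpha^2)^{1/k}\rceil$ satisfies, for large $n$,
$$cn^{\varepsilon/r}\le m\le N,\qquad\alpha^2m^k\asymp n^\varepsilon.$$

By averaging, choose $V_i\subseteq A_i$ of size $m$, for $i\le k$, so that at least an $\eta$-fraction of $V_1\times\dots\times V_k\times A_{k+1}\times\dots\times A_r$ is nice. Call $v\in V_1\times\dots\times V_k$ *rich* if it has at least $\eta N^{r-k}/2$ nice extensions. At least $\eta m^k/2$ tuples are rich.

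**Step 4: decoupling.** Apply (7) to $\theta X_n$ and the subtree of $T$ on $[k]$. A term $F$ of (10) survives only if it meets every $B_i$, and then it covers a vertex of every $V_i$. Write
$$\Delta_2\cdots\Delta_kX_n=M+R,$$
where $M$ collects the terms with $|V(F)|=k$.

There are $O(m^kn^{j-k})$ surviving sets $F$ with $|V(F)|=j$. Each contributes $2^{k-1}$ distinct monomials in $y$ and $y'=x'-W$. By Lemma 5(a), for every even $q$,
$$\|\theta R\|_q\le C_q|\theta|\Big(\sum_{j=k+1}^rm^kn^{j-k}n^{2r-2j}\Big)^{1/2}\le C_q\,\alpha m^{k/2}n^{-1/2}\le C_qn^{-1/4}.\tag{11}$$

A surviving $F$ with $k$ vertices covers a tuple $v\in V_1\times\dots\times V_k$, and $F\cap B=T(v)$. Let $K(v)$ be the set of all pairs in $v$, and put $\xi_e=x_e-x_e'$. Summing over these $F$ gives
$$M=\sum_va(v)\xi^{T(v)},\qquad a(v)=\sum_{H'\supseteq T(v)}\ \prod_{e\in(H'\cap K(v))\setminus T(v)}x_e\prod_{e\in H'\setminus K(v)}W_e .$$
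The coefficients $a(v)$ depend only on edges outside $B$, and $0\le a(v)\le C_0n^{r-k}$.

For rich $v$, let $E_v$ be the event that each pair $v_iv_j\notin T(v)$ is present exactly when $ij\in E(H)$. It has probability at least $\eta^{r^2}$. On $E_v$ we have $\langle\theta a(v)\rangle\ge c\alpha$, for the following reasons.

* If $k<r$, the nice extensions give $a(v)\ge cn^{r-k}$, while $|\theta a(v)|\le1$.
* If $k=r$, then $T(v)$ together with the other present pairs is exactly one copy of $H$. So $a(v)=1$.

Each of the $O(m^2)$ relevant edges affects at most $m^{k-2}$ of the events $E_v$. By bounded differences, with probability $1-O(e^{-cm^2})$ the event $E_v$ occurs for at least $cm^k$ rich tuples. Rich tuples have $w_e=W_e(1-W_e)\ge\eta/2$ on $T(v)$. So, conditionally on such edges outside $B$, Lemma 6 applies to $\theta M$ with $\lambda=c\alpha^2$.

**Step 5: the remainder.** By (11),
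$$\mathbb Ee^{i\theta(M+R)}=\sum_{j<q}\frac{(i\theta)^j}{j!}\,\mathbb E[R^je^{i\theta M}]+O(n^{-q/4}).$$
Each $R^j$ is a linear combination of products of $O(q)$ variables $y_e,y_e'$, and the absolute values of its coefficients sum to at most $n^{O(q)}$. Given the edges outside $B$, the conditional expectation of such a product given $\xi$ is an admissible $\Gamma$ in Lemma 6. So the displayed sum is at most $n^{O(q)}\exp(-cn^{\varepsilon/r})$ in absolute value. As $q$ is arbitrary, (7) completes the proof. ∎

## 4. Proof of Theorem 1

Let $\mathcal S$ be the space of families $h=(h_N)_{N\ge0}$ of smooth symmetric functions $h_N:\mathbb R^N\to\mathbb C$ satisfying, for every $k$,
$$h(0,x)=h(x),\qquad\partial_1h(0,x)=0,\qquad\|h\|_{(k)}:=\sup_{N,x}\max_{|\alpha|\le k}e^{-|x|^2}|\partial^\alpha h_N(x)|<\infty.$$
It is complete for this family of norms. A family of operators is $O(a)$ if for each $k$ there are $k',C$ such that each member $A$ satisfies $\|Ah\|_{(k)}\le Ca\|h\|_{(k')}$.

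Define $P_\delta h(x)=h(\delta,x)$. These operators commute, and $\|P_\delta h\|_{(k)}\le e^{\delta^2}\|h\|_{(k)}$. Say that a family indexed by $\delta$ *has an expansion* if there are $O(1)$ operators $A_j$ such that it equals $\sum_{j<J}\delta^jA_j+O(|\delta|^J)$ for every $J$. Sums and products of such families have expansions.

**Lemma 8.** The family $P_\delta^{\,n}$, indexed by $\delta=\pm n^{-1/2}$, has an expansion, with the same coefficients for both signs.

*Proof.* By Taylor's theorem, $P_\delta$ has an expansion. It begins $I+\delta^2D+O(|\delta|^3)$, where $Dh(x)=\frac12\partial_1^2h(0,x)$.

For commuting $A,B$ we use the binomial formula with remainder,
$$A^N=\sum_{j<J}\binom Nj(A-B)^jB^{N-j}+(A-B)^JR_{N,J},\tag{12}$$
where $R_{N,J}$ is a sum of $\binom NJ$ products of the form $A^iB^{N-J-i}$.

For $0<u\le1$ put $G_{u,N}=P_{\sqrt{u/N}}^{\,N}$. Its norm is at most $e^u$ for each $\|\cdot\|_{(k)}$. Formula (12) with $B=I$ gives, uniformly in $N$,
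$$G_{u,N}=\sum_{j<J}\binom Nj\big(P_{\sqrt{u/N}}-I\big)^j+O(u^J).\tag{13}$$
In particular $G_{u,N}=I+uD+O(u^{3/2})$. Telescoping then gives
$$G_{u,N}-G_{u,NN'}=G_{u/N,1}^N-G_{u/N,N'}^N=O(N^{-1/2}).$$
Hence $G_u=\lim_NG_{u,N}$ exists. It has norm at most $e^u$, commutes with each $P_\delta$, and satisfies $G_{1/n}^n=G_1$. By (13), $G_u=\sum_{j<J}(uD)^j/j!+O(u^J)$.

Thus $G:=G_{\delta^2}$ has an expansion, and $P_\delta-G=O(|\delta|^3)$. By (12),
$$P_\delta^n=\sum_{j<J}\delta^{2j}\binom nj\Big(\frac{P_\delta-G}{\delta^2}\Big)^jG^{n-j}+O(|\delta|^J).$$
Here $\delta^{2j}\binom nj$ is a polynomial in $\delta$, and the middle factor has an expansion. So does the last factor, because
$$G^{n-j}=G_1\sum_{l<J}(I-G^j)^l+G^{n-j}(I-G^j)^J$$
and the final term is $O(\delta^{2J})$. ∎

*Proof of Theorem 1.* Let $k_0=1$ in the irregular case and $k_0=2$ in the regular case. Let $\pi_k$ be the polynomial with $\pi_k(1/n)=n^{k-r}\binom{n-k}{r-k}$. For $|u|\le1$ and $x\in\mathbb R^N$ define
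$$\Xi_u(x)=\sum_{k=k_0}^ru^{k-k_0}\pi_k(u^2)\sum_{S\subseteq[N],\,|S|=k}x^Sf_S,\qquad h^u(x)=\mathbb E\varphi(\Xi_u(x)).$$

By Lemma 5(b), each fixed-order derivative of $\Xi$ in $(u,x)$ has $L^q$ norm at most $C(1+|x|)^r$, uniformly in $N$. The chain rule and Hölder's inequality give
$$\|\partial_u^lh^u\|_{(k)}\le C|\varphi|_{k+l,b}.$$
Exchangeability gives the symmetry of $h^u$ and the identity $h^u(0,x)=h^u(x)$. When $x_1=0$, the variable $\Xi_u$ is $\mathcal F_{[N]\setminus\{1\}}$-measurable, while $\partial_1\Xi_u$ has conditional mean zero by (2). So $\partial_1h^u(0,x)=0$. Thus $h^u$ and its $u$-derivatives lie in $\mathcal S$.

By (3), $Y_n=\Xi_\delta(\delta,\dots,\delta)$ for $\delta=n^{-1/2}$. So $\mathbb E\varphi(Y_n)$ is the value of $P_\delta^nh^\delta$ at the empty tuple. Taylor's theorem in $u$ and Lemma 8 give an expansion in powers of $\delta$ with the required bounds.

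In the regular case the same identity holds for $\delta=-n^{-1/2}$, so the odd coefficients vanish. Finally, $\nu_0(\varphi)=\mathbb E\varphi(Y)$ by (1) and the boundedness of moments. ∎

## 5. Proof of Theorem 2

Put $\psi_n(t)=\mathbb Ee^{itY_n}$ and $u_j(t)=\nu_j(x\mapsto e^{itx})$. By Theorem 1, for every $J$ there is $k\ge1$ with
$$\psi_n(t)=\sum_{j\le J}n^{-j}u_j(t)+O\big(n^{-J-1}(1+|t|)^k\big).\tag{14}$$
Let $t_n=\pi s_n$ under (T), and $t_n=cn$ otherwise. By Proposition 7,
$$|\psi_n(t)|\le C_A(1+|t|)^{-A}\qquad(|t|\le t_n).\tag{15}$$

**The $u_j$ are Schwartz functions.** Suppose that $u_0,\dots,u_{J-1}$ decay faster than every power. For large $|t|$ and $A\ge2$, solve (14) for $u_J(t)$ with $n=\lceil|t|^{k+A}\rceil$. By (15) and the induction hypothesis, $u_J(t)=O(|t|^{-A})$. So every $u_j$ decays rapidly.

The map $t\mapsto(ix)^le^{itx}$ is differentiable in each norm $|\cdot|_{k,l+2}$. Hence $u_j$ is smooth, and each of its derivatives grows at most polynomially. For $0<a\le1$ we have
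$$|u'(t)|\le\frac2a\sup_{[t,t+1]}|u|+a\sup_{[t,t+1]}|u''|.$$
Taking $a$ to be a large negative power of $|t|$ shows inductively that all derivatives of $u_j$ decay rapidly.

Let $p_j(x)=\frac1{2\pi}\int e^{-itx}u_j(t)\,dt$. Using (14) for $|t|\le n^{1/(k+1)}$, and (15) and the decay of the $u_j$ elsewhere, we obtain
$$\int_{|t|\le t_n}\Big|\psi_n(t)-\sum_{j<J}n^{-j}u_j(t)\Big|\,dt=O(n^{-J}).\tag{16}$$

**Part (a).** For $0<|t|\le1$, Theorem 1 applied to $(e^{itx}-1)/t$, with $b=1$, gives $|\psi_n(t)-u_0(t)|\le C|t|/n$. Together with (16), this yields
$$\int_{|t|\le cn}\frac{|\psi_n(t)-u_0(t)|}{|t|}\,dt=O(1/n).$$
Since $p_0$ is bounded, Esseen's smoothing inequality proves (a).

**Part (b).** Fourier inversion gives
$$s_n\mathbb P(X_n=z)=\frac1{2\pi}\int_{|t|\le\pi s_n}e^{-itx}\psi_n(t)\,dt.$$
So (16) proves (b) with $A=0$, for every $J$. For $|x|\le n$, the weighted bound follows by applying this with $J+\lceil A\rceil$ in place of $J$, since the $p_j$ are Schwartz. For $|x|>n$, every $p_j(x)$ is $O(|x|^{-J-A})$, and so is $s_n\mathbb P(|Y_n|\ge|x|)$, by the boundedness of moments.

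Summing over $z$ gives the total variation bound, because discretising $p_0$ costs $O(1/s_n)$. ∎

## 6. Proof of Theorem 3

By (3),
$$\frac{X_n-\mu_n}{b_n}=\sum_ig(U_i)+R_n,$$
where in $R_n$ each $f_S$ with $|S|=k\ge2$ has coefficient $O(n^{1-k})$. By Lemma 5(b),
$$R_n-\frac{r-1}{n}\sum_{i<j}f_{\{i,j\}}\to0\quad\text{in }L^2.$$
Let $\Phi_n$ be the characteristic function of $(X_n-\mu_n)/b_n$. Put $d(\tau)=(1-|\chi(\tau)|^2)^{1/2}$ and $D=nd(\tau)^2$.

**Step 1: a bound from the types.** We claim that
$$|\Phi_n(\tau)|\le C(1+\tau^2)(1+D)^{-4/5}.\tag{17}$$
We may assume that $D$ is large. Choose disjoint vertex sets $V_1,V_2$ of size $m=\lceil nD^{-4/5}\rceil$. Since $D\le n$, we have $m\le2nD^{-4/5}$.

Split $R_n=R^0+R^1+R^2+R^{12}$ according to which of $V_1,V_2$ the set $S$ meets. Lemma 5(b) gives $\|R^1\|_2,\|R^2\|_2\le C\sqrt{m/n}$ and $\|R^{12}\|_2\le Cm/n$. Moreover,
$$\big|e^{i\tau R_n}-e^{i\tau(R^0+R^1)}-e^{i\tau(R^0+R^2)}+e^{i\tau R^0}\big|\le|\tau R^{12}|+\tau^2|R^1R^2|.$$
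Each of the last three exponentials on the left does not involve the types in at least one of $V_1,V_2$. Multiply by $e^{i\tau\sum g(U_i)}$ and integrate over those types first. This gives
$$|\Phi_n(\tau)|\le3|\chi(\tau)|^m+C(1+\tau^2)m/n.$$
As $|\chi(\tau)|^m\le\exp(-D^{1/5}/2)$, (17) follows.

Take the geometric mean of (17) and Proposition 7, with weights $15/16$ and $1/16$. Since $b_n\asymp n^{r-1}$, we get
$$|\Phi_n(\tau)|\le C(1+|\tau|)^{-2}\big(1+nd(\tau)^2\big)^{-3/4}\qquad(|\tau|\le\pi b_n).\tag{18}$$

**Step 2: inversion.** We have
$$\sqrt n\,b_n\mathbb P(X_n=z)=\frac{\sqrt n}{2\pi}\int_{|\tau|\le\pi b_n}e^{-i\tau y}\Phi_n(\tau)\,d\tau.\tag{19}$$
The identity $d(\tau)=2^{-1/2}\|e^{i\tau(g(U_1)-g(U_2))}-1\|_2$ shows that $d$ is continuous, even, subadditive and $\Lambda$-periodic. Since $g$ is bounded and not constant, $d(\tau)\ge c|\tau|$ for $|\tau|\le c$.

On any closed interval of length $c$, let $\tau_0$ minimise $d$. On that interval,
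$$2d(\tau)\ge d(\tau-\tau_0)\ge c|\tau-\tau_0|.$$
So the integral of $\sqrt n(1+nd(\tau)^2)^{-3/4}$ over the interval is bounded by a constant. By (18), the range $|\tau|>K$ contributes $O(1/K)$ to (19), uniformly in $n$ and $z$.

Fix $K\notin\Lambda$. The part of $[-K,K]$ outside a small fixed neighbourhood of $\Lambda$ contributes $O(n^{-1/4})$. For $\tau\in\Lambda$ we have $e^{i\tau g(U_i)}=\chi(\tau)$ almost surely. Hence (4) gives, for each $s$,
$$\chi(\tau)^{-n}\Phi_n(\tau+s/\sqrt n)\to\mathbb Ee^{isL+i(r-1)\tau Q}.\tag{20}$$
For $|s|\le c\sqrt n$, (18) bounds the left side by $C(1+|\tau|)^{-2}(1+s^2)^{-3/4}$. By dominated convergence, the neighbourhood of $\tau$ contributes
$$\chi(\tau)^ne^{-i\tau y}\rho_\tau(y/\sqrt n)+o(1),$$
uniformly in $y$. The same domination gives $\sup|\rho_\tau|\le C(1+|\tau|)^{-2}$. Letting $K\to\infty$ proves the formula.

**Step 3: the criterion.** If $\Lambda=\{0\}$, the formula and Scheffé's lemma give the LLT.

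For the converse, note that a non-constant $Y$ always has a density. Approximate this density in $L^1$ by a compactly supported $C^1$ function and sum by parts. This shows, in both the regular and irregular cases, that
$$\text{the LLT implies }\ \mathbb Ee^{i\theta_nX_n}\to0\ \text{ whenever }|\theta_n|\le\pi\text{ and }s_n|\theta_n|\to\infty.\tag{21}$$
If $0\ne\tau\in\Lambda$, take $\theta_n=\tau/b_n$, so that $s_n|\theta_n|\asymp\sqrt n$. By (20), with $\tau'=(r-1)\tau$,
$$|\mathbb Ee^{i\theta_nX_n}|\to|\mathbb Ee^{i\tau'Q}|=e^{-\sigma^2\tau'^2/2}\prod_j(1+\tau'^2\lambda_j^2)^{-1/4}>0.$$
So the LLT fails. ∎

## 7. Proof of Theorem 4

Under (T), the conditional LLT follows from (8) and (9) by Fourier inversion and dominated convergence. In view of Theorems 2 and 3, it remains to prove the failure statements for block models violating (T). We exhibit a congruence obstruction.

**Lemma 9.** Let $F\in\mathbb Z[z_1,\dots,z_d]$ satisfy $F(0)=0$ and $\nabla F(0)=0$. For every sufficiently large prime $\ell$, if $z$ is uniform modulo $\ell^2$, then $F(z)$ is not uniform modulo $\ell^2$.

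*Proof.* We use the following case of Greenberg's theorem [Gr]. For a fixed system of integer polynomials and all but finitely many primes $\ell$, every solution modulo $\ell$ lifts to a solution in $\mathbb Z_\ell$. Apply it to the system $F=0$, $\nabla F=0$.

Consider a residue class of $z$ modulo $\ell$. If $\nabla F\not\equiv0\pmod\ell$ on this class, then $F$ takes the values $0$ and $\ell$ modulo $\ell^2$ equally often on it.

If $\nabla F\equiv0\pmod\ell$, then $F$ is constant modulo $\ell^2$ on the class. This constant cannot be $\ell$, since the class would then solve the system modulo $\ell$ and so contain an $\ell$-adic zero of $F$. On the class of the origin the constant is $0$. Hence the value $0$ is strictly more likely than the value $\ell$. ∎

Let $H=K_r$, let $W$ have $s$ blocks of positive measure, and let $N_1,\dots,N_s$ be the numbers of vertices in the blocks.

A *pattern* is a multiset of block labels in which every two positions have positive edge probability. Its *graph* joins two positions when that probability is less than $1$. Let $Z_C$ count the cliques with pattern $C$. Assume that (T) fails, which means that no pattern of size $r$ has a connected graph. Let $Z$ be the vector of all $Z_C$ with $C$ connected and $2\le|C|<r$.

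**Step 1: factorisation.** Consider a pattern of size $r$. If a label occurs in a component with at least two positions, then all its occurrences lie in that component, because equal labels have equal probabilities to every other position. Edges between different components are present almost surely.

Let $C_1,C_2,\dots$ be the nontrivial components, and let $a_i$ be the number of isolated positions with label $i$. The number of cliques with this pattern is therefore
$$\prod_jZ_{C_j}\prod_i\binom{N_i}{a_i}.$$
Summing over patterns gives $X_n=\mathcal P(N,Z)$ for a fixed polynomial $\mathcal P$ over $\mathbb Z[1/r!]$ with zero constant term.

Every pattern of size $r$ has at least two components. So the only linear terms of $\mathcal P$ come from $\binom{N_i}r$ with $P_{ii}=1$, and the linear part is
$$\frac{(-1)^{r-1}}r\sum_{i:\,P_{ii}=1}N_i.\tag{22}$$

**Step 2: equidistribution of the arguments.** Fix a modulus $q$, and fix types with all $N_i\ge cn$; this condition holds with probability tending to $1$. We claim that $Z$ is asymptotically uniform modulo $q$, uniformly over such types.

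Let $\theta_C\in(2\pi/q)\{0,\dots,q-1\}$ be not all zero. Choose $C$ of maximal size $k$ with $\theta_C\neq0$. Take a spanning tree of its graph, and disjoint sets $V_1,\dots,V_k$ of size $m\asymp n$ in the corresponding blocks. Apply (7) to $\sum_{C'}\theta_{C'}Z_{C'}$.

A surviving clique meets every $V_i$ and has at most $k$ vertices, so it has pattern $C$. The decoupled statistic is therefore $\theta_C\sum_va(v)\xi^{T(v)}$, where $a(v)$ indicates that all non-tree pairs of $v$ are present. By bounded differences, $a(v)=1$ for at least $cm^k$ tuples with probability $1-o(1)$. Lemma 6 shows that the characteristic function tends to $0$, which proves the claim.

The vector $(N_1,\dots,N_{s-1})$ is also asymptotically uniform modulo $q$. Indeed, each of its nontrivial Fourier coefficients is the $n$th power of a number of modulus less than $1$.

**Step 3: conclusion.** Take $q=\ell^2$ for a large prime $\ell>r$, so that the denominators of $\mathcal P$ are units modulo $q$. Let $n\to\infty$ through multiples of $q$.

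(a) With probability tending to $q^{1-s}$, all $N_i$ are divisible by $q$. Then $X_n\equiv\mathcal P(0,Z)\pmod q$, and this polynomial has no constant or linear term. By Step 2 and Lemma 9, the conditional law of $X_n$ modulo $q$ approaches a fixed non-uniform law. The conditional LLT would force it to approach the uniform law, so the conditional LLT fails.

(b) Modulo $q$ we may substitute $N_s=-(N_1+\dots+N_{s-1})$. Under either hypothesis on the diagonal, (22) then vanishes. By Step 2 and Lemma 9, $X_n$ is not asymptotically uniform modulo $q$. By (21), the LLT fails. ∎
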